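\documentclass{amsart}
\usepackage{amssymb,mathtools}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\OZ}{\overline{\Z}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\HH}{\mathcal H}
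\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\p}{\mathfrak p}
\newcommand{\ff}{\mathbf f}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{{}^\nu\!}
\newcommand{\s}{{}^\sigma\!}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On the $L$-ratio of an arbitrary quadratic $\Q$-curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a $\Q$-curve without CM over a quadratic field $K$. Bruin and Ferraguti bounded the denominator of the quotient of $L(E,1)$ by the period of $E$, assuming that $E$ is completely defined over $K$ and that a generalization of Manin's conjecture holds. We remove both assumptions. For every such $E$ the quotient is rational, and its denominator is at most a fixed, effectively computable power of the height of the pair $(K,E)$. When $K$ is imaginary we give an explicit multiple of the denominator. When $K$ is real, the proof combines a geometric theta lift with the Galois action on the cohomology of a Hilbert modular surface.
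\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$ whose $L$-function continues analytically to $\C$. The Birch and Swinnerton-Dyer conjecture predicts that $L(E,1)$ is a rational multiple of the period of $E$. Both numbers are easy to approximate. However, an approximation determines their quotient, or proves that it vanishes, only if a bound for the denominator is known in advance.

Now let $K$ be quadratic, of discriminant $\Delta_K$, and let $E$ be a $\Q$-curve without complex multiplication (CM). Thus $E$ is isogenous over $\OQ$ to its conjugate $\n E$. We study the \emph{$L$-ratio}
$$\LL(E)=L(E,1)\cdot\frac{\sqrt{|\Delta_K|}}{\Omega_E},$$
where $\Omega_E$ is the period recalled below. Bruin and Ferraguti \cite{BF} proved that $\LL(E)$ is rational if $E$ is \emph{completely defined} over $K$, meaning that the isogeny is defined over $K$. Assuming in addition the generalized Manin conjecture of Gonz\'alez and Lario \cite{GL}, they gave an effective multiple of its denominator.

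Being completely defined is a strong condition. Most quadratic twists destroy it, and many curves have no twist satisfying it (section \ref{exs}). In general $L(E,s)$ is the $L$-function of a newform $f$ twisted by a two-dimensional Artin representation $\rho$, as we recall in section \ref{newform}. The curves of \cite{BF} are those for which $\rho$ is reducible, so that $L(E,1)$ is a product of two path integrals on a modular curve. Rationality of $\LL(E)$ still follows from theorems of Shimura \cite{Sh77,Sh78}, in the manner of \cite{BD}, and we include the deduction in section \ref{rat}. The new part of this paper is the bound on the denominator.

Over $\Q$ much more is now known. Chi, Liu and Nie \cite{CLN}, adapting an argument of Yin, proved Manin's conjecture by means of the unbounded denominators theorem \cite{CDT}. The preprint \cite{OAI} announces the full BSD formula for elliptic curves over $\Q$ of analytic rank at most one. In section \ref{param} we borrow the method of \cite{CLN} to obtain a substitute for the generalized Manin conjecture. Together with Rankin's method, this settles the case where $K$ is imaginary.

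When $K$ is real we work on a Hilbert modular surface (section \ref{comp}). We need an integral form of the period relations for a base change studied by Oda \cite{Oda}. Tilouine and Urban \cite{TU} proved exact relations of this kind at primes satisfying hypotheses on the level and on the residual representation. Here we can afford to lose a factor, but we must treat all primes at once. The theta lift of Kudla and Millson \cite{KM} controls two of the four periods of the Hilbert modular form attached to $E$. If $\rho$ is odd, one of these two governs $L(E,1)$. If $\rho$ is even, neither does. In section \ref{finish} we reach the other two periods by applying a suitable element of the Galois group to the theta lift.

Our result, stated in full in section \ref{mainsec}, is in short the following.

\begin{theorem*}
Let $K$ be a quadratic field and let $E\colon y^2=x^3+ax+b$, with $a,b\in\OK$, be a $\Q$-curve without CM. Put $H=\max\{|\Delta_K|,|a|,|\n a|,|b|,|\n b|\}$. Then $\LL(E)$ is a rational number with denominator at most $H^C$, where $C$ is an effectively computable absolute constant.
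\end{theorem*}

Thus $O(\log H)$ digits of $L(E,1)$ determine it exactly. The theorem falls short of the bound $|E(K)_{\mathrm{tors}}|^2$ predicted by the BSD conjecture; see section \ref{BSD}.

\section*{Notation and conventions}

We regard $\OQ$ as a subfield of $\C$ and write $\OZ$ for its ring of integers. The non-trivial automorphism of $K$ is $\nu$, the quadratic character of $K$ is $\chi_K$, and $\iota$ is complex conjugation. The letter $N$ applied to an element or ideal of $K$ is the norm. We put $\e(z)=e^{2\pi iz}$, and $q=\e(\tau)$ for $\tau=u+iv$ in the upper half plane $\HH$. The Gauss sum of a Dirichlet character $\psi$ is $G(\psi)$. A superscript $M$ on an $L$-function means that the Euler factors at the primes dividing $M$ are omitted.

Throughout, $E$ and $H$ are as in the theorem. Let $\Lambda$ and $\Lambda'$ be the period lattices of $\omega=dx/2y$ on $E$ and of $\n\omega$ on $\n E$, and let $\V=i\int_{E(\C)}\omega\wedge\overline\omega$. If $K$ is real, let $\omega_+>0$ and $\omega_-$ generate $\Lambda\cap\R$ and $\Lambda\cap i\R$, and define $\omega'_\pm$ in the same way from $\Lambda'$. As in \cite{BF},
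$$\Omega_E=\begin{cases}\omega_+\omega_+'/N(\delta_\omega)&\text{if $K$ is real,}\\ \V/N(\delta_\omega)&\text{if $K$ is imaginary.}\end{cases}$$
Here $\delta_\omega^{-1}$ is the integral ideal whose twelfth power is the discriminant of our equation divided by the minimal discriminant.

A positive number is \emph{moderate} if it is at most $H^C$ for an effectively computable absolute constant $C$. A complex number has \emph{moderate denominator} if its product with some moderate positive integer lies in $\OZ$. We write $x\sim y$ if both $x/y$ and $y/x$ have moderate denominator.

\section{The newform attached to $E$}\label{newform}

Let $\mu\colon E\to\n E$ be an isogeny over $\OQ$ of minimal degree $m$. By \cite{MW}, $m$ is moderate. Write $\mu^*(\n\omega)=\alpha\omega$. Since $\mu$ is unique up to sign, $G_K$ acts on $\mu$, and hence on $\alpha$, by a character $\delta\colon G_K\to\{\pm1\}$. In particular $V_l(\n E)\simeq V_l(E)\otimes\delta$.

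\begin{definition}
If $K$ is real, we call $E$ \emph{even} if $\delta(\iota)=1$ and \emph{odd} if $\delta(\iota)=-1$.
\end{definition}

\subsection{Descent to $\Q$}

\begin{lemma}
There is a character $\chi$ of $G_K$ of $2$-power order, whose conductor has moderate norm, such that $\n\chi=\chi\delta$.
\end{lemma}

\begin{proof}
We may assume $\delta\ne1$. The composite of $\mu$ with a conjugate is $\pm m$, so $N(\alpha^2)=m^2$ and $K(\alpha)/\Q$ is biquadratic. This field is unramified outside the set $S$ of primes dividing $2\Delta_K$ or the norm of the discriminant of $E$. Embed its Galois group in $\PGL_2(\C)$. By Tate's theorem \cite[\S6]{Ser}, the resulting projective representation of $G_\Q$ has a lift that agrees on inertia with prescribed local lifts, almost all unramified. We take these unramified outside $S$. At $2$ there are finitely many possible projective representations, and we fix a lift of each once and for all.

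The global lift is induced from a character $\chi$ of $G_K$ with $\n\chi=\chi\delta$. Replace $\chi$ by its $2$-primary part. It is then unramified outside $S$, tame at odd primes, and of bounded conductor exponent above $2$.
\end{proof}

Following Ribet \cite{Rib}, let $B/K$ be the twist of $E\otimes\Z[\chi]$ by $\chi^{-1}$ and put $A=\res_{K/\Q}B$. Geometrically $A=E^j\times(\n E)^j$ with $j=[\Q(\chi):\Q]$. The isogeny $\mu\otimes1\colon B\to\n B$ is defined over $K$. It induces a $\Z[\chi]$-linear endomorphism $\mu_*$ of $A$ whose square is $m$ times a unit of $\Z[\chi]$. Let $\mathcal O=\Z[\chi][\mu_*]$, a ring of rank $2j=\dim A$.

\begin{lemma}\label{modular}
There is a newform $f=\sum a_nq^n$ of weight $2$ and character $\varepsilon$ such that $V_l(E)\otimes\OQ_l\simeq\rho_f|_{G_K}\otimes\chi$. Moreover:
\begin{enumerate}
\item[i)] the levels of $f$ and $f\otimes\chi_K$ are moderate, and the simple factors of $A$ are, up to isogeny, the abelian varieties attached to these two newforms;
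\item[ii)] the Hecke and diamond operators in $\en(A)\otimes\Q$ lie in $\frac1{2m}\mathcal O$;
\item[iii)] the order of $\varepsilon$ and the degree of the coefficient field of $f$ are powers of $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mu_*$ interchanges $B$ and $\n B$, the module $V_l(A)$ is free of rank $2$ over $\mathcal O\otimes\Q_l$. So $A$ is isogenous to a product of varieties of $\GL_2$-type, and these are modular by \cite{Rib,KW}. The summand $\Ind_K^\Q(V_l(E)\otimes\chi^{-1})$ of $V_l(A)\otimes\OQ_l$ is therefore of the form $\rho_f\oplus(\rho_f\otimes\chi_K)$. Its conductor is moderate, and this gives i) by \cite{Car}.

The Hecke and diamond operators are integral over $\Z$ and central in $\en(A)\otimes\Q$. Hence they lie in the maximal commutative subalgebra $\mathcal O\otimes\Q$. Taking the traces to $\Q(\chi)$ of such an element and of its product with $\mu_*$ gives ii). Finally, iii) follows from ii) and from $\varepsilon|_{G_K}=\chi^{-2}$.
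\end{proof}

\subsection{A non-vanishing twist}

The next lemma is a quantitative case of Rohrlich's theorem \cite{Roh}, and we prove it by his method.

\begin{lemma}\label{nonvan}
There is a moderate power $r\ge9$ of $3$ such that $L(f\otimes\psi,1)L(f\otimes\psi\chi_K,1)\ne0$ for every Dirichlet character $\psi$ of conductor $r$.
\end{lemma}

\begin{proof}
We treat $f$; the same argument applies to $f\otimes\chi_K$. Let $N_f$ be the level of $f$ and $N_0$ its part prime to $3$. The $3$-component $\varepsilon_3$ of $\varepsilon$ has conductor $1$ or $3$, by Lemma \ref{modular}. For $r\ge9N_f^2$, the form $\sum\psi(n)a_nq^n$ is new of level $N_0r^2$, with root number
$$w(\psi)=w_0\,\psi(N_0)\,G(\psi)G(\psi\varepsilon_3)/r,$$
where $w_0$ has absolute value $1$ and depends only on $f$, $r$ and $\psi(-1)$ (see \cite[\S\S3--4]{AL}). For $X>0$, the functional equation gives
$$L(f\otimes\psi,1)=\sum_n\frac{\psi(n)a_n}{n}e^{-2\pi n/X}+w(\psi)\sum_n\frac{\overline{\psi(n)a_n}}{n}e^{-2\pi nX/(N_0r^2)}.$$

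By Lemma \ref{modular} iii), the conjugates of $\psi$ over the coefficient field of $f$ include all products of $\psi$ with an even character modulo $r/3$. If $L(f\otimes\psi,1)=0$, the same holds for all these conjugates \cite[Theorem 1]{Sh77}. Average the formula over them, with $X=r^{3/2}$. In the first sum only the terms $n\equiv\pm1\bmod r/3$ survive. In the second, the average of $w(\psi)\overline{\psi(n)}$ is $r^{-1}$ times a combination, with coefficients of absolute value $1$, of six sums
$$\sum_{y\in(\Z/r\Z)^*}\varepsilon_3(y)\,\e\big((y+ky^{-1})/r\big),\qquad 3\nmid k,$$
each of which is $O(r^{1/2})$. Since $a_n\ll n^{1/2+\epsilon}$, the average is $1+O(N_fr^{-1/5})$. This is non-zero for a suitable moderate $r$.
\end{proof}

\subsection{The modulus}\label{modulus}

Fix a moderate positive integer $M$ divisible by $12m$, by $\Delta_K$, by the norm of the discriminant of our equation, by the conductor of $\chi$, and by the levels of $f$ and $f\otimes\chi_K$. If $K$ is real and $E$ is even, we also require $r\mid M$. Put $R=M^3$ and
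$$f_0=\sum_{(n,M)=1}a_nq^n,\qquad f_0^*=\sum_{(n,M)=1}\overline{a_n}q^n .$$
These are cusp forms on $\Gamma_1(R)$.

By Linnik's theorem there is a moderate prime $\ell\equiv1\bmod R$. It splits in $K$, and $\chi^2$ is trivial at the primes above it, so $a_\ell\in\Z$. Thus $n_\ell=\ell+1-a_\ell$ is a moderate positive integer.

Let $\widetilde E_{\mathrm{ns}}$ denote the smooth locus of the reduction of a minimal model. Then
\begin{equation}\label{euler}
L(E,1)=L^M(E,1)\prod_{\p\mid M}\frac{N\p}{|\widetilde E_{\mathrm{ns}}(\F_\p)|},
\end{equation}
and the product is $\sim1$.

We view $\chi$ as a narrow ray class character modulo $M$, extended by zero. Let $\chi_\Z$ be the Dirichlet character modulo $M$ with $\chi_\Z(d)=\chi(d\OK)$ for $d>0$, and put $\eta=\varepsilon\chi_K\chi_\Z$. Write $L^M(E,s)=\sum c(\mathfrak a)N\mathfrak a^{-s}$. Comparing Euler factors gives the usual base change formula
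\begin{equation}\label{coeff}
c(\mathfrak a)=\sum_{d\in\Z_{>0},\ d\mid\mathfrak a}d\,\eta(d)\,\chi(\mathfrak a/d)\,a_{N(\mathfrak a/d)}.
\end{equation}

Isogenies preserve the integrality of N\'eron differentials, and $\delta_\omega^{-1}$ divides $M$. Hence
\begin{equation}\label{alpha}
M\alpha\in\OZ,\qquad Mm/\alpha\in\OZ .
\end{equation}
If $K$ is real, then $\alpha$ is real for even $E$ and purely imaginary for odd $E$. Since $\alpha\Lambda$ has index $m$ in $\Lambda'$, we obtain
\begin{equation}\label{periods}
\V\sim\omega_+\omega_-,\qquad \omega'_\pm\sim\omega_\pm\ \ (E\text{ even}),\qquad\omega'_\pm\sim\omega_\mp\ \ (E\text{ odd}).
\end{equation}

\section{Rationality of the $L$-ratio}\label{rat}

\begin{proposition}\label{rational}
We have $\LL(E)\in\Q$. If $K$ is real and $\vartheta$ is a totally odd narrow ray class character modulo $M$, then
$$b(\vartheta)\coloneqq\frac{L^M(E,\vartheta,1)}{\omega_-\omega'_-}$$
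is algebraic, and $|\s(b(\vartheta))|=|b(\s\vartheta)|$ for all $\sigma\in G_\Q$.
\end{proposition}

\begin{proof}
We use the formalism of \cite{Del}. Let $\rho$ be an Artin representation on which $\iota$ has eigenvalues $\pm1$ with multiplicities $d^\pm$. Decomposing the Betti realization under $\iota$ shows that Deligne's period for $L(f\otimes\rho,1)$ is
$$u^+(f)^{d^+}u^-(f)^{d^-}G(\det\rho),$$
where $u^\pm(f)$ are the periods of $f$. Deligne's conjecture says that the quotient of $L(f\otimes\rho,1)$ by this number is algebraic and Galois equivariant in $(f,\rho)$. It holds if $\rho$ is a sum of characters \cite[\S7]{Del}.

Let $\vartheta$ be any character of $G_K$ of finite order and put $\rho=\Ind_K^\Q(\chi\vartheta)$. If $\rho$ is odd, it comes from a form of weight $1$, and the conjecture is \cite[Theorem 4]{Sh77}.

If $\rho$ is even, then $K$ is real and $\chi\vartheta$ has the same sign at both real places. Take $\psi$ as in Lemma \ref{nonvan} with this parity, and put $\rho'=\psi\oplus\psi\chi_K$. Then $L(f\otimes\rho,1)$ and $L(f\otimes\rho',1)\ne0$ are values of two twists, with the same signs, of the base change of $f$ to $K$. By \cite[Theorem 4.3]{Sh78} (see also \cite{Hida}), their quotient is equivariant once each is divided by the Gauss sum of the determinant. So the conjecture for $\rho'$ implies the conjecture for $\rho$.

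By Faltings' isogeny theorem, the motive of $f\otimes\rho$ is the restriction of scalars of that of $E\otimes\vartheta$. For $\vartheta=1$ its period is $\Omega_E/\sqrt{|\Delta_K|}$ \cite[\S4]{Del}. Neither this number nor $L(E,1)$ depends on the embedding of the coefficient field, so $\LL(E)\in\Q$. For totally odd $\vartheta$ the period is $\omega_-\omega_-'G(\det\Ind_K^\Q\vartheta)$. All conjugates of a Gauss sum have the same absolute value, and Euler factors are equivariant. The second claim follows.
\end{proof}

\section{Modular parametrizations}\label{param}

We identify a form $h$ of weight $2$ with the differential $h\,dq/q$.

\subsection{A substitute for the Manin conjecture}

We use the theorem of Calegari, Dimitrov and Tang \cite[Theorem 1.0.1 and the comment after it]{CDT}. It states that a modular form for a finite index subgroup of $\SL_2(\Z)$, holomorphic on $\HH$, meromorphic at the cusps, and with Fourier coefficients in the ring of integers of a number field, is a form for a congruence subgroup. The idea of applying it to a divided parametrization is taken from \cite{CLN}.

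\begin{proposition}\label{manin}
Both $M^7f_0$ and $M^7f_0^*$ are $\OZ$-linear combinations of differentials $\pi^*\omega$, for morphisms $\pi\colon X_1(R)\to E$ over $\OQ$.
\end{proposition}

\begin{proof}
Let $K'$ be the field cut out by $\chi$ and $\n\chi$. It is Galois over $\Q$, and its different divides $M^2$. The Weierstrass equations of the factors of $A_{K'}=E^j\times(\n E)^j$ define a Galois stable $\mathcal O_{K'}$-lattice $\mathfrak L'$ in $\Lie A_{K'}$. Put $\mathfrak L=\mathfrak L'\cap\Lie A$. Let $(e_i)$ be a $\Z$-basis of $\mathcal O_{K'}$ with dual basis $(e_i^*)$. Then $w=\sum e_i^*\tr(e_iw)$ for all $w\in\mathfrak L'$, so
\begin{equation}\label{lattices}
M^2\mathfrak L'\subseteq\mathcal O_{K'}\mathfrak L .
\end{equation}
For $w\in\mathfrak L$, define a holomorphic map $\pi_w\colon\HH\to A(\C)$ by
$$\pi_w(\tau)=\exp_A\Big(M^3\sum_{(n,M)=1}T_nw\,\frac{q^n}n\Big).$$
By Lemma \ref{modular} i), a positive multiple of $\pi_w$ is a morphism $X_1(R)\to A$. It is obtained from the standard parametrizations by means of homomorphisms and degeneracy maps. We show that $\pi_w$ itself is a morphism on $X_1(R)$.

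We first claim that $\pi_w$ has an integral $q$-expansion in the formal group of the Weierstrass models. By Lemma \ref{modular} ii) and \eqref{alpha}, we have $M^3T_nw\in M\mathfrak L'$. The $k$-th coefficient of the exponential of a Weierstrass model has denominator dividing $k!$. This proves the claim at the primes dividing $M$.

For $p\nmid M$ we use Honda's argument \cite{Hon}. Here $p$ is odd, $A$ has good reduction with Lie algebra $\mathfrak L_p=\mathfrak L\otimes\Z_p$, and the Hecke and diamond operators act on its formal group. Let $\mathcal C$ be the group of sequences $(w_k)_{k\ge0}$ such that $\sum w_kq^{p^k}/p^k$ is the logarithm of a point of the formal group with coordinates in $q\Z_p[[q]]$. By Cartier theory, every element of $\mathfrak L_p$ is the initial term of a sequence in $\mathcal C$, and $\mathcal C$ is stable under
$$\mathsf F\colon(w_k)\mapsto(w_{k+1}),\qquad\mathsf V\colon(w_k)\mapsto(pw_{k-1}).$$
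By the Eichler--Shimura relation, $\mathsf D=\mathsf F-T_p+\langle p\rangle\mathsf V$ sends every point to one that reduces to zero modulo $p$. So the $k$-th term of any element of $\mathsf D\mathcal C$ lies in $p^{k+1}\mathfrak L_p$. Given an element of $\mathcal C$, we can therefore subtract elements of $\mathsf V^{k+1}\mathcal C$ for $k=0,1,\ldots$ in turn, and reach in the limit an element killed by $\mathsf D$ with the same initial term. This shows that $(T_{p^k}w')_k\in\mathcal C$ for all $w'\in\mathfrak L_p$. Take $w'=T_nw/n$, substitute $q^n$ for $q$, and sum over $n$ prime to $pM$. This proves the claim.

Now consider the functions $x/y$ and $1/y$ on any factor of $A_{K'}$. Their pullbacks by $\pi_w$ are modular functions for a subgroup of finite index, with expansions in $\mathcal O_{K'}[[q]]$. Their poles in $\HH$ lie over algebraic values of the $j$-invariant, so they are cleared by an integer polynomial in it. By \cite{CDT}, the stabilizer of $\pi_w$ in $\Gamma_1(R)$ is a congruence subgroup. It contains all unipotent elements of $\Gamma_1(R)$, because the corresponding periods of a cusp form vanish. By Wohlfahrt's theorem \cite{Woh} it contains $\Gamma(R)$, and so it equals $\Gamma_1(R)$.

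Finally, choose a primitive vector $w_0\in\mathfrak L'\otimes_{\mathcal O_{K'}}\OZ$ with $T_nw_0=a_nw_0$ for $(n,M)=1$, and an integral linear form $\lambda$ with $\lambda(w_0)=1$. This is possible because $\OZ$ is a B\'ezout domain. By \eqref{lattices} we have $M^2w_0=\sum\beta_iw_i$ with $\beta_i\in\OZ$ and $w_i\in\mathfrak L$. Hence $M^5f_0=\sum\beta_i\pi_{w_i}^*\lambda$ is a $\OZ$-linear combination of pullbacks of $\omega$ and $\n\omega$. By \eqref{alpha}, $M^2\cdot\n\omega\in\OZ\cdot\widehat\mu^*\omega$. The proof for $f_0^*$ is the same.
\end{proof}

\begin{corollary}\label{dirichlet}
For every Dirichlet character $\psi$ modulo $M$, the number $M^8n_\ell L^M(f\otimes\psi,1)$ lies in the $\OZ$-span of $\Lambda$.
\end{corollary}

\begin{proof}
By Fourier inversion, $ML^M(f\otimes\psi,1)$ is a $\OZ$-linear combination of the integrals of $f_0$ along the paths $\{k/M,i\infty\}$. The operator $\ell+1-T_\ell$ sends these paths to closed cycles on $X_1(R)$, and it multiplies $f_0$ by $n_\ell$.
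\end{proof}

\subsection{Petersson products}

\begin{proposition}\label{petersson}
Let $h\in M_2(\Gamma_1(R))$ have Fourier coefficients in $\OZ$ at every cusp. Then
$$M^{10}n_\ell\cdot8\pi^2\int_{\Gamma_1(R)\backslash\HH}h\,\overline{f_0^*}\,du\,dv\ \in\ \OZ\cdot\V .$$
\end{proposition}

\begin{proof}
Since $\ell\equiv1\bmod R$, the operator $T_\ell$ commutes with $\SL_2(\Z)$ on forms of level $R$, and it is self-adjoint. So $h'=(\ell+1-T_\ell)h$ is a cusp form with integral expansions at all cusps, and passing from $h$ to $h'$ multiplies the integral by $n_\ell$. Pull back to $X(R)$, which has degree $R=M^3$ over $X_1(R)$. For a non-constant $\pi\colon X(R)\to E$ we have
$$i\int_{X(R)}h'\frac{dq}q\wedge\overline{\pi^*\omega}=i\int_E\pi_*h'\wedge\overline\omega .$$
By Proposition \ref{manin}, it suffices to show that the trace $\pi_*h'$ lies in $\OZ\cdot\omega$.

Work over the integers of a sufficiently large number field. By the $q$-expansion principle and the Kodaira--Spencer isomorphism \cite[VII.3, VI.4.5]{DR}, $h'$ is a regular K\"ahler differential on the integral model of $X(R)$. It therefore gives a section of the dualizing sheaf of a regular model dominating this one. By \cite[9.5/4]{BLR} and duality, such a section is a differential on the N\'eron model of the Jacobian $J$. The map $\pi^*\colon E\to J$ extends to N\'eron models and induces $\pi_*$ on differentials. So $\pi_*h'$ is a N\'eron differential, and these are integral multiples of $\omega$.
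\end{proof}

\section{Computing $L(E,1)$}\label{comp}

We will use the following fact twice. If an even lattice of even rank has discriminant $D$, then the matrix entries of its Weil representation lie in $|D|^{-1/2}\OZ$ \cite[Theorem 4.7]{Sch}.

\subsection{$K$ is imaginary}

\begin{proposition}\label{imaginary}
If $K$ is imaginary, then $M^{20}n_\ell L^M(E,1)\in\OZ\cdot\V$.
\end{proposition}

\begin{proof}
The series $\theta_\chi=\sum\chi(\mathfrak a)q^{N\mathfrak a}$ has weight $1$, level $R$ and character $\chi_K\chi_\Z$. Its product with $|\OK^*|$ is a $\OZ$-linear combination of theta series of cosets of binary lattices of discriminant $M^4|\Delta_K|$. So $M^4\theta_\chi$ is integral at every cusp. Let
$$\mathcal E(\tau,s)=\sum_{(k,d)\equiv(0,1)\bmod R}\frac{v^s}{(k\tau+d)|k\tau+d|^{2s}} .$$
By Hecke's formulas \cite{Hec}, $R^2\mathcal E(\tau,0)/2\pi i$ is holomorphic of weight $1$ and integral at every cusp. Unfolding and using \eqref{coeff}, we get
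\begin{align*}
\int_{\Gamma_1(R)\backslash\HH}\theta_\chi\,\mathcal E(\tau,s)\,\overline{f_0^*}\,du\,dv
&=\frac{\Gamma(1+s)}{(4\pi)^{1+s}}\,L(\eta,1+2s)\sum_{\mathfrak a}\frac{\chi(\mathfrak a)a_{N\mathfrak a}}{N\mathfrak a^{1+s}}\\
&=\frac{\Gamma(1+s)}{(4\pi)^{1+s}}\,L^M(E,1+s).
\end{align*}
Now set $s=0$ and apply Proposition \ref{petersson} to $h=M^{10}\theta_\chi\mathcal E(\tau,0)/2\pi i$.
\end{proof}

\subsection{$K$ is real}

Let $\A_f$ be the ring of finite ad\`eles of $K$, and let $U\subset\PGL_2(\A_f)$ be the principal congruence subgroup of level $M^4$. Consider the smooth surface
$$Y=\PGL_2(K)\backslash\big((\C\setminus\R)^2\times\PGL_2(\A_f)\big)/U .$$
It has a canonical model over $\Q$. Conjugating one coordinate defines involutions $\iota_1$ and $\iota_2$ of $Y$, and complex conjugation acts as $\iota=\iota_1\iota_2$.

By Lemma \ref{modular} and base change, $E$ is modular. Hence there is a holomorphic cuspidal $2$-form $\ff$ on $Y$ with the following expansion. If $x$ is a finite id\`ele with ideal $\mathfrak t$, then on $\HH^2\times\{\mat x001\}$ we have
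\begin{equation}\label{expansion}
\ff=\frac{(2\pi i)^2}{N\mathfrak t}\,\Phi_{\mathfrak t}(z)\,dz_1\wedge dz_2,\qquad\Phi_{\mathfrak t}(z)=\sum_{0\ll\xi\in\mathfrak t^{-1}}c(\xi\mathfrak t)\,\e(\xi z_1+\n\xi z_2).
\end{equation}
This form is a $\Q$-linear combination of translates of the newform of $E$. It is invariant under the group of type $\Gamma_0(M^4)$, whose elements carry every component of $Y$ to one of the above. Since the $c(\mathfrak a)$ are rational, $\iota^*\ff=\overline\ff$.

Write $\ff=\ff^{++}+\ff^{+-}+\ff^{-+}+\ff^{--}$ according to the eigenvalues of $(\iota_1,\iota_2)$. We use the following description of the cuspidal cohomology \cite{HLR,BL}. The classes of these four forms are a basis of $W\otimes\C$, where $W$ is a subspace of the image of $H^2_c(Y,\Q)$ in $H^2(Y,\Q)$. For every prime $p$, the space $W\otimes\Q_p$ is stable under $G_\Q$, and
\begin{equation}\label{asai}
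\tr(\sigma\mid W\otimes\Q_p)=\tr\big(\sigma\mid V_p(E)^\vee\otimes V_p(\n E)^\vee\big)\qquad(\sigma\in G_K).
\end{equation}

We call a class in $W\otimes\C$ \emph{integral} if it takes values in $\OZ$ on $H_2(Y,\Z)$. It has \emph{moderate denominator} if its product with some moderate positive integer is integral.

\subsubsection*{Modular symbols}

We need a quantitative form of the Manin--Drinfel'd theorem. Some care is required, because the torsion in the homology of the boundary of $Y$ is of the size of a unit of $K$ and need not be moderate.

\begin{lemma}\label{symbols}
Let $\vartheta$ be a narrow ray class character modulo $M$. There is a linear form $I_\vartheta$ on $W\otimes\C$ such that:
\begin{enumerate}
\item[i)] $I_\vartheta(\ff)=L^M(E,\vartheta,1)$;
\item[ii)] $I_\vartheta$ vanishes on the three eigenlines whose signs differ from those of $\vartheta$;
\item[iii)] for some moderate positive integer $k$, the form $kI_\vartheta$ is integration over a class in $H_2(Y,\Z)\otimes\OZ$.
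\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\GL_2(\A_f)$, let $Z(g)$ be the locally finite cycle on $Y$ given by $(i\R_{>0})^2\times\{g\}$ modulo its stabilizer. It joins two cusps. Let $\mathfrak L_g=g\widehat{\mathcal O}_K^2\cap K^2$. Define the \emph{defect} of $Z(g)$ to be the exponent of the quotient of $\mathfrak L_g$ by the sum of its intersections with the two coordinate axes.

For $\beta\in M^{-2}\prod_{\p\mid M}\mathcal O_{K,\p}$, consider the proper map
$$K^*\backslash\A_K^*/\{y\in\widehat{\mathcal O}_K^*:y\equiv1\bmod M^6\}\to Y,\qquad y\mapsto\big(iy_\infty,\mat{y_f}001\mat1\beta01\big).$$
Weight the components of the source by $\vartheta$. This gives a $\OZ$-linear combination of cycles $Z(g)$ of defect dividing $M^2$, on which $\iota_1$ and $\iota_2$ act by the signs of $\vartheta$. By \eqref{expansion}, the integral of $\ff$ over it is
$$L^M(E,\vartheta,1)\sum_{y\in(\OK/M^6)^*}\vartheta(y)\,\e_M(y\beta),$$
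where $\e_M$ is the component at $M$ of the standard additive character. As $\Delta_K\mid M$, every additive character of $\OK/M$ has the form $y\mapsto\e_M(y\beta)$. By Fourier inversion, some $\OZ$-linear combination $Z$ of these cycles satisfies $\int_Z\ff=k_0L^M(E,\vartheta,1)$ with $k_0=M^2|(\OK/M^6)^*|$. Then $I_\vartheta=k_0^{-1}\int_Z$ satisfies i) and ii).

By \cite{Wei}, there is a prime $\mathfrak l$ of moderate norm in the trivial narrow ray class modulo $M^4$. The operator $T_{\mathfrak l}$ acts as $1+N\mathfrak l$ on the rational homology of the Borel--Serre boundary, since that homology is induced from characters of finite order \cite{Har}. So the boundary of $Z'=(1+N\mathfrak l-T_{\mathfrak l})Z$ is torsion. Moreover, $Z'$ is a combination of cycles of defect dividing $D=M^2N\mathfrak l$.

Fix a cusp, and choose coordinates in which it is $\infty$ and the lattice is an ideal multiple of $\mathfrak b\oplus\OK$. Its stabilizer consists of the maps $z\mapsto\epsilon z+\gamma$. Here $\gamma\in M^4\mathfrak b$, and $\epsilon$ lies in the group $\mathcal U$ of totally positive units congruent to $1$ modulo $M^4$. The abelianization of the stabilizer is
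$$\mathcal U\oplus M^4\mathfrak b/(\mathcal U-1)M^4\mathfrak b .$$
A cycle of defect dividing $D$ that ends at $\infty$ has its other end at a point $\beta\in D^{-1}\mathfrak b$. Its boundary loop at $\infty$ is $z\mapsto\epsilon z+(1-\epsilon)\beta$ for some $\epsilon\in\mathcal U$. The torsion component of this loop is killed by $M^4D$.

Hence $M^4DZ'$ has trivial boundary class, and it comes from $H_2(Y,\Z)\otimes\OZ$. The forms $\ff^{\pm\pm}$ are rapidly decreasing, and $1+N\mathfrak l-T_{\mathfrak l}$ multiplies them by $|E(\F_{\mathfrak l})|$. This proves iii).
\end{proof}

\subsubsection*{The theta lift}

We recall the theorem of Kudla and Millson \cite{KM}, which extends \cite{HZ}; see also \cite{FM} for this case. Let $(V,\mathcal Q)$ be a rational quadratic space of signature $(2,2)$, with $(X,X)=2\mathcal Q(X)$. Take an orthonormal frame on its symmetric space, with $e_1,e_2$ positive and $e_3,e_4$ negative. Let $X_k$ be the coordinates of $X$ and $\varpi_{jk}$ the Maurer--Cartan forms, and put
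$$\varphi(X)=2\sum_{j,k\in\{1,2\}}\Big(X_jX_k-\frac{\delta_{jk}}{4\pi}\Big)e^{-\pi(X_1^2+\cdots+X_4^2)}\,\varpi_{j3}\wedge\varpi_{k4}.$$
Let $\phi$ be a function on the discriminant group of an even lattice in $V$, fixed by a torsion-free arithmetic subgroup $\Gamma'$ of $\mathrm{SO}(V_\R)^0$. Then
$$\theta(\tau,\phi)=\sum_X\phi(X)\,\varphi(\sqrt v\,X)\,\e(u\mathcal Q(X))$$
is a closed $\Gamma'$-invariant $2$-form. It transforms in $\tau$ with weight $2$, according to the Weil representation acting on $\phi$. The theorem states that its integral over a compact integral $2$-cycle is a holomorphic modular form, whose Fourier coefficients are $\Z$-linear combinations of the values of $\phi$. The integers involved are intersection numbers and, in the constant term, an Euler number.

\begin{proposition}\label{theta}
The class $(\ff-\delta(\iota)\overline\ff)/\V$ has moderate denominator.
\end{proposition}

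\begin{proof}
We work on the component \eqref{expansion}, with constants independent of $\mathfrak t$. Put $t=N\mathfrak t$ and
$$V=\Q\oplus K\oplus\Q,\qquad\mathcal Q(k,\xi,n)=tN\xi-kn .$$
To $z\in\HH^2$, with $y_j=\Im z_j$, attach the isotropic vector $P\in V_\C$ defined by
$$(X,P)=\xi z_1+\n\xi z_2-n-kz_1z_2/t,\qquad X=(k,\xi,n).$$
Then $(P,\overline P)=4\mathsf y$ with $\mathsf y=y_1y_2/t$. This identifies $\HH^2$ with the space of positive planes, compatibly with the action of $\SL_2(K)$ on $V$, viewed as the space of hermitian matrices $\mat{k/t}\xi{\n\xi}n$.

Let $\phi_0$ be the function on $\mathfrak t^{-1}/M\mathfrak t^{-1}$ with $\phi_0(\xi)=\chi(\xi\mathfrak t)$ for $\xi\gg0$. Since $\n\chi=\chi\delta$, we have $\phi_0(-\xi)=\delta(\iota)\phi_0(\xi)$. Define
$$\phi(k,\xi,n)=\phi_0(\xi)\cdot\frac1M\sum_{d\bmod M}\eta(d)\e(dn)$$
on $R\Z\oplus\mathfrak t^{-1}\oplus M^{-1}\Z$, and $\phi=0$ elsewhere. This is a function on the discriminant group of $R\Z\oplus M\mathfrak t^{-1}\oplus\Z$, whose order divides $M^{11}$.

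The group $\SL(\mathfrak t\oplus\OK)$ preserves $\Z\oplus\mathfrak t^{-1}\oplus\Z$, so its principal congruence subgroup $\Gamma'$ of level $M^4$ fixes $\phi$. The index of $\Gamma'$ in the fundamental group of our component divides the moderate integer $4h_K|\SL_2(\OK/M^4)|$. Here $h_K$ is the class number, and the factor $4h_K$ accounts for determinants modulo squares.

We compute the closed form
$$\Psi=\int_{\Gamma_0(R)\backslash\HH}\theta(\tau,\phi)\,\overline{f_0^*(\tau)}\,du\,dv$$
by the unfolding familiar from the Doi--Naganuma lift \cite{Kud,Bor}. Expressing $\varphi$ in terms of $X_1\pm iX_2$ gives
\begin{equation}\label{decomp}
\theta=\frac\kappa t\big(\Theta(\tau,z)\,dz_1\wedge dz_2-\Theta(\tau,\overline z)\,d\overline z_1\wedge d\overline z_2\big)+\Theta'(\tau,z)\,\varpi .
\end{equation}
Here $\kappa\in i\Q^*$ is an absolute constant, $\varpi=\varpi_{13}\wedge\varpi_{14}+\varpi_{23}\wedge\varpi_{24}$ is an invariant symplectic form, $\Theta'$ is a function, and
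$$\Theta(\tau,z)=\frac v{\mathsf y^2}\sum_X\phi(X)\,(X,\overline P)^2\,e^{-\pi v|(X,P)|^2/\mathsf y}\,\e(\overline\tau\mathcal Q(X)).$$

Apply Poisson summation in $n$. The dual variable $d$ runs over $\Z$ with weight $\eta(d)$. The group $\Gamma_0(R)$ acts linearly on the pairs $(-k,d)$, and on $\phi_0$ through the character $\chi_K\chi_\Z$. Since $\eta=\varepsilon\chi_K\chi_\Z$, we obtain
$$\theta=\sum_{\gamma\in\mat1\Z01\backslash\Gamma_0(R)}\varepsilon(\gamma)\,\theta_0|_2\gamma,$$
where $\theta_0$ is the sum of the terms with $k=0$ and $d>0$. Hence $\Psi$ is well defined, and $\Psi=2\int_0^\infty\!\int_0^1\theta_0\overline{f_0^*}\,du\,dv$.

Write $\xi z_1+\n\xi z_2=\lambda+i\lambda'$ and $s=v/\mathsf y$. The term of $\Theta$ indexed by $(0,\xi,d)$ is
$$\eta(d)\phi_0(\xi)\,\e(\overline\tau\,tN\xi)\,\e(d\lambda)\,\frac v{\mathsf y^2\sqrt s}\Big(\frac1{2\pi s}-\Big(\lambda'+\frac ds\Big)^2\Big)e^{-\pi(s\lambda'^2+d^2/s)}.$$
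The integral over $u$ selects the coefficient $a_{tN\xi}$ and forces $N\xi>0$. Differentiating the identity $\int_0^\infty s^{-1/2}e^{-\pi(s\lambda'^2+d^2/s)}ds=e^{-2\pi d|\lambda'|}/|\lambda'|$ in $d$ and in $\lambda'$, we find that the integral over $v$ is
$$\int_0^\infty\sqrt s\,\Big(\frac1{2\pi s}-\Big(\lambda'+\frac ds\Big)^2\Big)e^{-\pi(s\lambda'^2+d^2/s)}\,ds=-2d\,(1+\sgn\lambda')\,e^{-2\pi d|\lambda'|}.$$
Thus $\Theta(\tau,z)$ contributes
$$-8\sum_{d>0}\sum_{\xi\gg0}d\,\eta(d)\,\phi_0(\xi)\,a_{tN\xi}\,\e\big(d(\xi z_1+\n\xi z_2)\big)=-8\,\Phi_{\mathfrak t}(z),$$
by \eqref{coeff}. For $\Theta(\tau,\overline z)$ the totally negative $\xi$ survive instead, and the contribution is $-8\delta(\iota)\overline{\Phi_{\mathfrak t}(z)}$.

The first two terms of \eqref{decomp} therefore give closed forms, and hence so does the third. A closed multiple of a symplectic form in dimension $4$ is a constant multiple. But every term of $\theta_0$ carries a non-trivial character $\e(d\lambda)$ of $\Re z$, so the constant is zero. We conclude that
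$$\Psi=\frac{2\kappa}{\pi^2}\,\big(\ff-\delta(\iota)\overline\ff\big).$$

Let $\mathcal Z$ be a compact integral $2$-cycle on $\Gamma'\backslash\HH^2$. By the theorem of Kudla and Millson and the bound on the Weil representation, $h=M^7\int_{\mathcal Z}\theta$ lies in $M_2(\Gamma_1(R))$ and is integral at every cusp. By Proposition \ref{petersson}, $\pi^2\V^{-1}\int_{\mathcal Z}\Psi$ has a moderate denominator independent of $\mathcal Z$ and $\mathfrak t$. Pulling back cycles from $Y$ to $\Gamma'\backslash\HH^2$ completes the proof.
\end{proof}

\begin{corollary}\label{odd}
If $K$ is real and $E$ is odd, then $L^M(E,1)/\V$ has moderate denominator.
\end{corollary}

\begin{proof}
By Lemma \ref{symbols}, $I_1(\ff+\overline\ff)=2L^M(E,1)$. Now use Proposition \ref{theta} and Lemma \ref{symbols} iii).
\end{proof}

\section{Completing the proof}\label{finish}

In this section $K$ is real and $E$ is even. Proposition \ref{theta} then concerns $\ff-\overline\ff=2(\ff^{+-}+\ff^{-+})$, on which $I_1$ vanishes. Applying $1\pm\iota_1$, we see that both
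$$w=\ff^{+-}/\V\qquad\text{and}\qquad w'=\ff^{-+}/\V$$
have moderate denominator. In particular, they lie in $W\otimes\OQ$.

\subsection{The Galois action}

\begin{lemma}\label{sigma}
There exist $\sigma\in G_K$ and a moderate integer $T>2$ such that, for every prime $p$, the determinant of $\sigma$ on $V_p(E)$ is $1$ and the trace of $\iota\sigma^{-1}\iota\sigma$ is $T$.
\end{lemma}

\begin{proof}
By Lombardo's effective open image theorem \cite{Lom}, the index of the image of $G_K$ in $\GL(\Lambda\otimes\widehat\Z)$ is bounded by an explicit polynomial in the Faltings height of $E$. So this index is moderate.

Use the basis $\omega_+,\omega_-$ of $\Lambda\otimes\Q$, in which $\iota=\mat100{-1}$. It spans a sublattice of index at most $2$, so $\mat1201$ and $\mat1021$ preserve $\Lambda$. Hence the image of $G_K$ contains $\mat1{2k}01$ and $\mat10{2k'}1$ for some moderate integers $k,k'>0$. Let $\sigma$ map to their product. Then $T=2+16kk'$.
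\end{proof}

\begin{proposition}\label{product}
For every totally odd narrow ray class character $\vartheta$ modulo $M$, the number $L^M(E,1)L^M(E,\vartheta,1)/\V^2$ has moderate denominator.
\end{proposition}

\begin{proof}
Let $\langle\,,\rangle$ be the cup product on $W$. Each $\iota_j$ reverses the orientation of $Y$, so an eigenline can pair non-trivially only with the eigenline of opposite signs. From $\langle\ff,\ff\rangle=0$ and $\langle\ff,\overline\ff\rangle\ne0$ we get
$$\langle\ff^{++},\ff^{--}\rangle=-\langle\ff^{+-},\ff^{-+}\rangle=-\V^2\langle w,w'\rangle\ne0 .$$

Let $\Pi=(1+\iota)/2$, the projection onto the span of $\ff^{++}$ and $\ff^{--}$, and let $\Xi$ be the number in the statement. By Lemma \ref{symbols} i) and ii), for all $x,x'\in W\otimes\C$ we have
\begin{equation}\label{bilinear}
I_1(x)I_\vartheta(x')+I_\vartheta(x)I_1(x')=-\Xi\cdot\frac{\langle\Pi x,\Pi x'\rangle}{\langle w,w'\rangle}.
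\end{equation}
The forms $I_1$ and $I_\vartheta$ are defined over $\OQ$, so $\Xi$ is algebraic. Fix a prime $p$ and an embedding $\OQ\to\OQ_p$. Then \eqref{bilinear} also holds on $W\otimes\OQ_p$. We apply it to $x=\sigma w$ and $x'=\sigma w'$, with $\sigma$ as in Lemma \ref{sigma}.

The cyclotomic character is trivial on $\sigma$, so $\sigma$ is an isometry and $\sigma^{-1}\Pi\sigma$ is self-adjoint. The vectors $w$ and $w'$ are isotropic and form a basis of the image of $1-\Pi$. Therefore
$$2\,\frac{\langle\Pi\sigma w,\Pi\sigma w'\rangle}{\langle w,w'\rangle}=\tr\big((1-\Pi)\sigma^{-1}\Pi\sigma\big)=\frac{4-\tr(\iota\sigma^{-1}\iota\sigma)}4=\frac{4-T^2}4 .$$
The second equality holds because $\iota$ has trace $0$ on $W$. The third follows from \eqref{asai}, since $\delta$ is trivial on commutators. Hence
$$\frac{T^2-4}8\,\Xi=I_1(\sigma w)I_\vartheta(\sigma w')+I_\vartheta(\sigma w)I_1(\sigma w').$$

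Now $\sigma$ preserves $H^2(Y,\Z_p)$. By Proposition \ref{theta} and Lemma \ref{symbols} iii), the right hand side becomes $p$-integral after multiplication by a moderate positive integer. This integer depends neither on $p$ nor on the embedding. Since $T^2-4$ is also a moderate positive integer, the claim follows.
\end{proof}

\subsection{Removing the auxiliary twist}

\begin{proposition}\label{even}
If $K$ is real and $E$ is even, then $\LL(E)$ has moderate denominator.
\end{proposition}

\begin{proof}
The character $\chi$ has the same sign at both real places. Choose $\psi$ of conductor $r$ with the opposite parity. Then $\vartheta=\chi^{-1}\cdot(\psi\circ N)$ is totally odd, and by Lemma \ref{nonvan}
$$L^M(E,\vartheta,1)=L^M(f\otimes\psi,1)\,L^M(f\otimes\psi\chi_K,1)\ne0 .$$

By Corollary \ref{dirichlet}, this number is a linear combination of $\omega_+^2$, $\omega_+\omega_-$ and $\omega_-^2$ whose coefficients have moderate denominator. By Proposition \ref{rational} and \eqref{periods}, it is also an algebraic multiple of $\omega_-^2$. Since $E$ has no CM, $\omega_+/\omega_-$ is transcendental by Schneider's theorem. It follows that $b(\vartheta)$ has moderate denominator.

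By \eqref{periods} we have $\V^2\sim\Omega_E\,\omega_-\omega_-'$. So Proposition \ref{product} and \eqref{euler} show that $\LL(E)b(\vartheta)$ has moderate denominator too.

Let $k$ be a moderate positive integer such that $kb(\vartheta)$ and $k\LL(E)b(\vartheta)$ lie in $\OZ$. Let $d$ be the denominator of the rational number $\LL(E)$. By B\'ezout's identity, $kb(\vartheta)/d$ is an algebraic integer. It is non-zero, so one of its conjugates has absolute value at least $1$. By Proposition \ref{rational},
$$d\le k\cdot\max_{\sigma\in G_\Q}\frac{|L^M(E,\s\vartheta,1)|}{|\omega_-\omega_-'|}.$$
The numerator is moderate by the convexity bound. Every non-zero period of $\omega$ or $\n\omega$ has absolute value $\gg H^{-1/4}$, because $a$ and $b$ are Eisenstein series of weights $4$ and $6$ in the period lattice. So $d$ is moderate.
\end{proof}

\section{The main theorem}\label{mainsec}

\begin{theorem}\label{mainthm}
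There is an effectively computable absolute constant $C$ with the following property. Let $K$ be a quadratic field and let $E\colon y^2=x^3+ax+b$, with $a,b\in\OK$, be a $\Q$-curve without CM. Put $H=\max\{|\Delta_K|,|a|,|\n a|,|b|,|\n b|\}$.
\begin{enumerate}
\item[i)] There is a positive integer $Q\le H^C$ such that
$$L(E,1)\cdot\frac{\sqrt{|\Delta_K|}}{\Omega_E}\cdot Q\in\Z .$$
\item[ii)] If $K$ is imaginary, and $M$ and $\ell$ are as in section \ref{modulus}, we may take
$$Q=M^{21}\,(\ell+1-a_\ell)\prod_{\p\mid M}|\widetilde E_{\mathrm{ns}}(\F_\p)| .$$
\item[iii)] Either $L(E,1)=0$ or $|L(E,1)|\ge H^{-C}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $L$-ratio is rational by Proposition \ref{rational}. If $K$ is imaginary, i) and ii) follow from Proposition \ref{imaginary} and \eqref{euler}, since $N(\delta_\omega)^{-1}$ divides $M$. If $K$ is real and $E$ is odd, then $\Omega_E\sim\V$ by \eqref{periods}, and i) follows from Corollary \ref{odd} and \eqref{euler}. The remaining case is Proposition \ref{even}. The lower bound on periods used above gives $\Omega_E\gg H^{-1/2}$, so iii) follows from i) after enlarging $C$.
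\end{proof}

Two distinct fractions with denominators at most $H^C$ differ by at least $H^{-2C}$. So both applications in \cite{BF}, deciding whether $L(E,1)$ vanishes and finding the exact $L$-ratio, extend unconditionally to all quadratic $\Q$-curves without CM. They require $O(\log H)$ digits of precision.

\subsection{The Birch and Swinnerton-Dyer conjecture}\label{BSD}

The BSD conjecture implies that $Q=|E(K)_{\mathrm{tors}}|^2$ works in Theorem \ref{mainthm}. We do not prove this. We lose powers of $M$, the Euler factors at $M$, and the Hecke eigenvalues used to remove boundary terms. For real $K$ we also lose indices of congruence subgroups, and for even curves the factor $T^2-4$ and the size of the auxiliary twist.

We have not computed $C$. The value that our proof yields for even curves is very large, because of the constants in \cite{Lom}. For completely defined curves, the conditional integer of \cite{BF} is in general much smaller than ours.

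\section{Examples}\label{exs}

For a square-free integer $d\ne1$ and $u\in\Q^*$, consider the curve
$$E_{d,u}\colon y^2=x^3+4x^2+2(1+u\sqrt d)\,x$$
over $K=\Q(\sqrt d)$. Its quotient by the point $(0,0)$ is $y^2=x^3-8x^2+8(1-u\sqrt d)x$, which is the twist of its conjugate by $-2$. So $E_{d,u}$ is a $\Q$-curve. For fixed $d$ it has no CM, apart from finitely many $u$, which we exclude.

For the twist of $E_{d,u}$ by $\gamma\in K^*$, the character $\delta$ cuts out $K(\sqrt{-2N\gamma})$. Hence a completely defined twist exists only if $2$ or $-2$ is a norm from $K$. If $d\equiv5\bmod8$, then $2$ is inert and neither is a norm. Over these fields, no twist of any of these curves is covered by \cite{BF}, while Theorem \ref{mainthm} applies to all of them.

All three cases of the proof occur in this family. The curves $E_{-3,u}$ fall under Proposition \ref{imaginary}, the curves $E_{5,u}$ are odd, and their twists by $\sqrt5$ are even.

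\end{document}
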